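\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\w}{\omega}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{Liouville type theorems for steady Navier-Stokes flows in $\R^3$
beyond the logarithmic $L^{9/2}$ condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We establish four Liouville type theorems for steady Navier-Stokes flows in
$\R^3$. The first contains the logarithmic $L^{9/2}$ theorem of Chae and Wolf,
and improves the known $L^q$ growth conditions on annuli, $q<3$, by a power of
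the radius. The second treats the decay $|v|=O(|x|^{-2/3}(\log|x|)^{1/3})$
without any smallness. The third raises the admissible Lebesgue exponent of
the vorticity to $15/8$, with a further logarithmic gain. The last says that a
nontrivial solution with finite Dirichlet integral keeps at least $cR^{-1/5}$
of that integral outside the ball of radius $R\ge1$.

\noindent{\bf keywords:} steady Navier-Stokes equations, Liouville problem,
head pressure
\end{abstract}

\section{Introduction}

This paper is concerned with smooth solutions $v:\R^3\to\R^3$, $p:\R^3\to\R$ of
$$
(NS)\qquad (v\cdot\nabla)v=-\nabla p+\Delta v,\qquad \dv v=0 .
$$
We write $\w=\curl v$, $B_R=\{|x|<R\}$ and $A_R=\{R<|x|<2R\}$. The Liouville
problem, which is still open, asks whether
\begin{equation}\label{decay}
v(x)\to0\quad\text{as}\quad|x|\to\infty
\end{equation}
and
\begin{equation}\label{dir}
D:=\int_{\R^3}|\nabla v|^2dx<\infty
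\end{equation}
force $v\equiv0$. Galdi \cite[Theorem X.9.5]{Galdi} showed that
$v\in L^{9/2}(\R^3)$ is sufficient, and Chae and Wolf \cite[Theorem 1.1]{CW}
weakened this to
\begin{equation}\label{CW}
\int_{\R^3}|v|^{\frac92}\Big\{\log\Big(2+\frac1{|v|}\Big)\Big\}^{-1}dx<\infty ;
\end{equation}
see \cite{FV} for other weights. Seregin and Wang \cite{SW} and Tsai
\cite{Tsai} proved triviality under the still weaker condition
\begin{equation}\label{L3}
\liminf_{R\to\infty}\frac1R\int_{A_R}|v|^3dx=0 .
\end{equation}
For $\frac32<q<3$ the criteria in \cite{Tsai,CNY} let $\|v\|_{L^q(A_R)}$ grow
at the rate $R^{\frac2q-\frac13}$, and Cho and Yang \cite{CY1,CY2} gained
factors of logarithmic type. For the vorticity, Galdi's theorem gives the
exponent $\frac95$. Recently Wu \cite{Wu} went beyond it and treated
$\w\in L^{s,\infty}$, $\frac95\le s\le1.87$. Conditions of other kinds, such
as $\Delta v\in L^{6/5}$ and $v\in L^6\cap BMO^{-1}$, appear in
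\cite{Chae14,Ser}.

Our first theorem extends the result of Chae and Wolf. It shows that the cubic
integral in \eqref{L3} has to be controlled only where $|v|\le R^{-1/2}$.
Neither \eqref{decay} nor \eqref{dir} is assumed.

\begin{thm}\label{T1}
Let $v$ be a smooth solution to (NS). Suppose that for some $s\in(\frac65,2]$
\begin{equation}\label{H1}
\liminf_{R\to\infty}\Bigg\{\frac1R\int\limits_{A_R\cap\{|v|\le R^{-1/2}\}}|v|^3dx
+\frac1{R^{\frac38(6-s)}}\int\limits_{A_R\cap\{|v|>R^{-1/2}\}}|v|^sdx\Bigg\}=0 .
\end{equation}
Then $v\equiv0$.
\end{thm}

\begin{rem}
Taking $s=\min\{q,2\}$, we see that $v\equiv0$ as soon as
$$
\liminf_{R\to\infty}R^{-\gamma(q)}\|v\|_{L^q(A_R)}=0,\qquad
\gamma(q)=\begin{cases}\frac9{4q}-\frac38,&\frac65<q\le2,\\[3pt]
\frac5{2q}-\frac12,&2\le q\le3.\end{cases}
$$
Here $\gamma(q)>\frac2q-\frac13$ for all $q<3$. For instance, the threshold
for $\int_{A_R}|v|^2dx$ rises from $R^{4/3}$ to $R^{3/2}$.

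The case $q=3$ is \eqref{L3}, and it covers \eqref{CW}. Indeed, distributional
solutions satisfying \eqref{CW} are smooth \cite{CW}. If $a(R)$ is the part of
the integral \eqref{CW} taken over $A_R$, then splitting at $|v|=R^{-1}$ and
using H\"older's inequality gives
$$
\frac1R\int_{A_R}|v|^3dx\le CR^{-1}+C\{a(R)\log(2+R)\}^{\frac23},
$$
and $\liminf_k k\,a(2^k)=0$ because $\sum_ka(2^k)<\infty$. On the other hand,
consider a field of size $R^{-2/5}$ on a subset of measure $R^{9/4}$ of each
dyadic annulus $A_R$, and zero elsewhere. It satisfies \eqref{H1} with $s=2$,
violates \eqref{L3}, and lies in $L^q$ only for $q>\frac{45}8$.
\end{rem}

For the decay $|v|=O(|x|^{-2/3})$, the criteria known to us need a small
constant \cite{KTW,SW} or additional hypotheses, such as bounds on derivatives
\cite{Wu,Ll}. The next theorem needs neither, and allows slower decay.

\begin{thm}\label{T2}
Let $v$ be a smooth solution to (NS) satisfying \eqref{decay} and \eqref{dir}.
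Suppose that $|v(x)|\le V(|x|)$, where $V$ is positive and non-increasing, and
\begin{equation}\label{H2}
\int_1^\infty\frac{dR}{R^3V(R)^3}=\infty .
\end{equation}
Then $v\equiv0$. In particular this holds if
$|v(x)|=O\big(|x|^{-\frac23}(\log|x|)^{\frac13}\big)$ at infinity.
\end{thm}

\begin{rem}
Thus, for a radial majorant, the exponent $-1$ in \eqref{CW} can be lowered to
$-\frac52$: condition \eqref{H2} follows from
$$
\int_{\R^3}V(|x|)^{\frac92}\Big\{\log\Big(2+\frac1{V(|x|)}\Big)\Big\}^{-\frac52}dx<\infty .
$$
To see this, put $K=R^2V(R)^3$ and suppose that \eqref{H2} fails. Then
$K\to\infty$ by the monotonicity of $V$, so $\log(2+1/V)\le\log R$ for
$R\ge R_0$. H\"older's inequality now gives the contradiction
$$
\int_{R_0}^\infty\frac{dR}{R\log R}\le
\Big(\int_{R_0}^\infty\frac{K^{3/2}\,dR}{R(\log R)^{5/2}}\Big)^{\frac25}
\Big(\int_{R_0}^\infty\frac{dR}{RK}\Big)^{\frac35}<\infty .
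$$
\end{rem}

We turn to conditions on the vorticity.

\begin{thm}\label{T3}
Let $v$ be a smooth solution to (NS) satisfying \eqref{decay}. Each of the
following conditions implies $v\equiv0$:
\begin{itemize}
\item[\rm(a)] $\displaystyle\int_{\R^3}|\w|^{\frac{15}8}
\Big\{\log\Big(2+\frac1{|\w|}\Big)\Big\}^{-1}dx<\infty$;
\item[\rm(b)] $|\w(x)|=o(|x|^{-\frac85})$ as $|x|\to\infty$;
\item[\rm(c)] $v\in L^m(\R^3)$ and $\w\in L^q(\R^3)$, where $\frac92<m\le5$
and $\frac2m+\frac3q=2$.
\end{itemize}
\end{thm}

\begin{rem}
The closest earlier result is Wu's \cite{Wu}. Its proof rests on an identity
for $|\w|^2$ divided by a function of the head pressure, and works for
$\w\in L^{s,\infty}$ with $s<1.87096\ldots$. Since $\w$ is bounded, (a)
contains these cases, as well as $L^{s,\infty}$ for all $s<\frac{15}8$ and the
endpoint $L^{15/8}$. The Sobolev exponent of $\frac{15}8$ is $5$, so (a) is an
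analogue of \eqref{CW} at the scaling of $v\in L^5$. In (c) the exponent $q$
ranges over $[\frac{15}8,\frac{27}{14})$.
\end{rem}

Our last theorem bounds the tail of the Dirichlet integral from below.

\begin{thm}\label{T4}
There is an absolute constant $c>0$ such that every smooth solution to (NS)
with \eqref{decay} and \eqref{dir} satisfies
\begin{equation}\label{tail}
\int_{|x|>R}|\nabla v|^2dx\ge\frac{c\,D}{(1+DR)^{1/5}}\qquad\forall R>0 .
\end{equation}
Hence $v\equiv0$ if
$\liminf_{R\to\infty}R^{\frac15}\int_{|x|>R}|\nabla v|^2dx=0$.
\end{thm}

\begin{rem}
From \eqref{L3} and the Sobolev inequality one obtains the last statement only
with $R^{1/3}$ in place of $R^{1/5}$. We stress that our theorems do not
settle the Liouville problem. Nor do they treat the sole assumption
$v\in L^q$ for a fixed $q>\frac92$.
\end{rem}

Theorem \ref{T1} is proved by computing the energy flux through a well chosen
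surface, a device familiar from the plane case \cite{GW}. The other proofs use
the level sets of the head pressure $Q=\frac12|v|^2+p$, as do
\cite[Theorem 1.2]{CW} and \cite{Chae21,Wu}. Renormalizations of $Q$ were used
to cancel the flux of limiting Euler flows in \cite{Ll} and in the first
version of \cite{Wu}. Identity \eqref{lamb} below was exploited in
\cite{Ler,Wu}. Here we truncate $Q$ in the viscous equation and optimize the
level against a length. In Theorem \ref{T3} this length is a mollification
scale, and the commutator is handled in the spirit of \cite{DL,CET}.

\section{Proof of the main theorems}

We write $X\lesssim Y$ for $X\le CY$ with $C$ depending at most on the fixed
exponents. The Riesz transforms are denoted by $\cR_i$. The Sobolev,
Calder\'on-Zygmund and maximal inequalities \cite{Stein} are used freely.

\subsection{Proof of Theorem 1.1}

For $j=1,2,3$ and $z\in\R$, let $[f]_{j,q}(z)$ be the $L^q$ norm of $f$ on the
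plane $\{x_j=z\}$.

\begin{lem}\label{weak}
For $f\in C_c^\infty(\R^3)$ and $\lambda>0$,
$$
\big|\{z\in\R:[\cR_i\cR_kf]_{j,\frac32}(z)>\lambda\}\big|
\lesssim\frac1\lambda\int_\R[f]_{j,\frac32}(z)\,dz .
$$
\end{lem}

\begin{proof}
Let $X=L^{3/2}(\R^2)$. The operator $\cR_i\cR_k$ is bounded on
$L^{3/2}(\R;X)=L^{3/2}(\R^3)$, and its kernel $\kappa$ satisfies
$|\nabla\kappa(x)|\lesssim|x|^{-4}$. As a convolution in $z=x_j$, it has for
$z\neq0$ the operator valued kernel $T(z)g=\kappa(\cdot,z)*g$, and
$$
\|T'(z)\|_{X\to X}\lesssim\int_{\R^2}(|y|^2+z^2)^{-2}dy\lesssim z^{-2}.
$$
So H\"ormander's condition holds. By the vector valued Calder\'on-Zygmund
theorem \cite{BCP}, the operator maps $L^1(\R;X)$ into $L^{1,\infty}(\R;X)$.
\end{proof}

For $R\ge1$ set $u(x)=R^{1/2}v(Rx)$ and $\pi(x)=Rp(Rx)$. Then
\begin{equation}\label{resc}
\nabla\pi=R^{-\frac12}\Delta u-\dv(u\otimes u),\qquad\dv u=0 .
\end{equation}
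Let $|x|_\infty=\max_j|x_j|$, $K_r=\{|x|_\infty<r\}$ and
$$
E(r)=\int_{K_r}|\nabla u|^2dx=\int_{K_{rR}}|\nabla v|^2dx .
$$
Given $\frac{17}{16}\le r<\rho\le\frac98$, put $\delta=\rho-r$. Choose
$\phi\in C_c^\infty(\{r<|x|_\infty<\rho\})$ with $0\le\phi\le1$,
$|\nabla\phi|\lesssim\delta^{-1}$, and $\phi=1$ for
$r+\frac\delta4\le|x|_\infty\le\rho-\frac\delta4$. Define
$$
Y=\sum_{j=1}^3\int_\R[\phi u]_{j,3}(z)^2\,dz .
$$

\begin{lem}\label{cacc}
With an absolute constant $C$,
$$
E(r)\le\tfrac14E(\rho)+C\delta^{-6}\big(R^{\frac12}Y^{\frac32}+R^{-1}\big).
$$
\end{lem}

\begin{proof}
By H\"older's inequality on planes, $\|\phi u\|_{L^2}^2\lesssim Y$. Let
$\pi_1=\sum_{i,k}\cR_i\cR_k(\phi^2u_iu_k)$ and $\pi_2=\pi-\pi_1$. Then $\pi_2$
is harmonic in the interior of $\{\phi=1\}$. Let
$I=(r+\frac\delta3,\rho-\frac\delta3)$, and let $\chi$ be a standard radial
mollifier of radius $\delta/12$. At points with $|x|_\infty\in I$, the mean
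value property and \eqref{resc} give
$$
\nabla\pi_2=R^{-\frac12}\Delta\chi*(\phi u)-\sum_k\partial_k\chi*(\phi^2u_ku)
-\sum_{i,k}(\cR_i\cR_k\nabla\chi)*(\phi^2u_iu_k).
$$
Since $\|\cR_i\cR_k\nabla\chi\|_{L^\infty}\lesssim
\|\widehat{\nabla\chi}\|_{L^1}\lesssim\delta^{-4}$, at these points
\begin{equation}\label{pi2}
|\nabla\pi_2|\lesssim\delta^{-5}R^{-\frac12}Y^{\frac12}+\delta^{-4}Y
\lesssim\delta^{-5}(Y+R^{-1}).
\end{equation}

Call $z\in I$ bad if
$\int_{\partial K_z}|\nabla u|^2dS>\Lambda E(\rho)/\delta$, or if one of the
numbers $[\phi u]_{j,3}(\pm z)^2$, $[\pi_1]_{j,\frac32}(\pm z)$ exceeds
$\Lambda Y/\delta$. By Chebyshev's inequality and Lemma \ref{weak}, the bad
set has measure $\lesssim\delta/\Lambda$. Taking for $\Lambda$ a large
absolute constant, we find $z\in I$ such that on $\Gamma=\partial K_z$
\begin{equation}\label{good}
\|u\|_{L^3(\Gamma)}^2+\|\pi_1\|_{L^{3/2}(\Gamma)}\lesssim\delta^{-1}Y,\qquad
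\|\nabla u\|_{L^2(\Gamma)}^2\lesssim\delta^{-1}E(\rho).
\end{equation}
Fix $x_0\in\Gamma$. Multiply \eqref{resc} by $u$ and integrate over $K_z$.
Since $\int_\Gamma u\cdot\nu\,dS=0$,
$$
E(z)=\int_\Gamma u\cdot\partial_\nu u\,dS-R^{\frac12}\int_\Gamma
\Big(\frac{|u|^2}2+\pi_1+\pi_2-\pi_2(x_0)\Big)u\cdot\nu\,dS .
$$
By \eqref{pi2} and \eqref{good},
$$
E(r)\le E(z)\lesssim\delta^{-1}Y^{\frac12}E(\rho)^{\frac12}
+\delta^{-6}\big(R^{\frac12}Y^{\frac32}+R^{-\frac12}Y^{\frac12}\big).
$$
Considering $Y\le R^{-1}$ and $Y>R^{-1}$ separately, we see that
$Y+R^{-1/2}Y^{1/2}\lesssim R^{1/2}Y^{3/2}+R^{-1}$. Young's inequality finishes
the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $J=J(R)$ be the expression in braces in \eqref{H1}, and take $R\ge1$ with
$J\le1$. Put $g=(|u|-1)_+$ and
$\theta=\frac{3(2-s)}{6-s}\in[0,\frac12)$, so that $1-\theta=\frac{2s}{6-s}$.
A change of variables gives
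$$
\int_{A_1\cap\{|u|\le1\}}|u|^3dx\le R^{-\frac12}J,\qquad
\int_{A_1\cap\{|u|>1\}}|u|^sdx\le R^{-\frac{6-s}8}J\le R^{-\frac12}J .
$$
Hence $\|g\|_{L^s(A_1)}\le1$ and, with $b=J^{\frac4{6-s}}\in[J,1]$,
\begin{equation}\label{ab}
R^{\frac12}\int_{A_1}\min\{|u|,1\}^3dx\le2b,\qquad
R^{\frac12}\|g\|_{L^s(A_1)}^{2(1-\theta)}\le b .
\end{equation}
We have $|u|=\min\{|u|,1\}+g$. Apply the two-dimensional inequality
$\|w\|_{L^3}\lesssim\|w\|_{L^2}^{2/3}\|\nabla w\|_{L^2}^{1/3}$ to $w=\phi g$
on each plane, and then H\"older's inequality in $z$. This yields
\begin{equation}\label{Y}
Y^{\frac32}\lesssim\int_{A_1}\min\{|u|,1\}^3dx
+\|\phi g\|_{L^2}^2\|\nabla(\phi g)\|_{L^2}.
\end{equation}
The shell $S=K_\rho\setminus\overline{K_1}$ lies in $A_1$, because
$\frac98\sqrt3<2$, and its Sobolev constant is bounded uniformly in $\rho$.
Thus $\|g\|_{L^6(S)}\lesssim(1+E(\rho))^{1/2}$, and therefore
$$
\|\phi g\|_{L^2}\lesssim\|g\|_{L^s(A_1)}^{1-\theta}(1+E(\rho))^{\frac\theta2},
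\qquad\|\nabla(\phi g)\|_{L^2}\lesssim\delta^{-1}(1+E(\rho))^{\frac12}.
$$
With \eqref{ab} and \eqref{Y} we obtain
$R^{1/2}Y^{3/2}\lesssim\delta^{-1}b\,(1+E(\rho)^{\frac12+\theta})$. Since
$\frac12+\theta<1$ and $b\le1$, Lemma \ref{cacc} and Young's inequality give
$$
E(r)\le\tfrac12E(\rho)+C(\rho-r)^{-N}(b+R^{-1}),\qquad N=\frac{14}{1-2\theta}.
$$
Iterate this along $r_n=\frac98-\frac1{16}\lambda^n$, where
$\lambda^N=\frac34$. As $E(\frac98)$ is finite, we arrive at
$$
\int_{B_R}|\nabla v|^2dx\le E(\tfrac{17}{16})\lesssim J(R)^{\frac4{6-s}}+R^{-1}.
$$
By \eqref{H1}, $v$ is constant, and a nonzero constant violates \eqref{H1}.
\end{proof}

\subsection{Proof of Theorem 1.2}

We first recall some standard consequences of \eqref{decay} and \eqref{dir},
to be used in the rest of the paper. We have $v\in L^6$ and
$D=\int|\w|^2dx$. By \cite[Theorem X.5.1]{Galdi}, after subtracting a constant
from $p$, the functions $v$, $p$ and all their derivatives tend to zero at
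infinity. Liouville's theorem for harmonic functions then gives
$p=\sum_{i,k}\cR_i\cR_k(v_iv_k)$, so that $p\in L^3$ and $\nabla p\in L^{3/2}$.
Set
$$
H=-Q=-p-\tfrac12|v|^2 .
$$
From (NS) we have
\begin{gather}
\nabla H=\w\times v+\curl\w,\label{lamb}\\
-\Delta H+v\cdot\nabla H=|\w|^2.\label{head}
\end{gather}
Since $H\to0$ at infinity, the maximum principle gives $H\ge0$.

We fix smooth functions $0\le\zeta_R\le1$ with $\zeta_R=0$ on $B_R$,
$\zeta_R=1$ outside $B_{2R}$, and
$|\nabla\zeta_R|^2+|\nabla^2\zeta_R|\lesssim R^{-2}$. For $t>0$ let
$\Sigma_t=\{t<H<2t\}$, and define $\beta$ on $[0,\infty)$ by
$$
\beta(0)=0,\qquad\beta'(y)=\min\{1,(2-y/t)_+\}.
$$
Note that $0\le\beta\le2t$.

\begin{lem}\label{trunc}
Let $0\le\eta\le1$ be Lipschitz and equal to $1$ outside a compact set. Then
for all $t>0$
$$
\int(1-\eta)|\w|^2dx\le\frac1t\int_{\Sigma_t}\eta|\nabla H|^2dx
-\int\nabla\beta(H)\cdot\nabla\eta\,dx+2t\int|v||\nabla\eta|\,dx .
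$$
\end{lem}

\begin{proof}
The functions $\psi=1-\eta\beta'(H)$ and $H-\eta\beta(H)$ are Lipschitz with
compact support, and $\psi\ge1-\eta$. Almost everywhere,
$$
\nabla\psi=\frac\eta t\,1_{\Sigma_t}\nabla H-\beta'(H)\nabla\eta,\qquad
\psi\nabla H=\nabla\big(H-\eta\beta(H)\big)+\beta(H)\nabla\eta .
$$
Now test \eqref{head} with $\psi$ and use $\dv v=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Suppose that $D>0$, and choose $k_0\ge0$ with
$\int_{B_{2^{k_0}}}|\w|^2dx\ge D/2$. For $k\ge k_0$ put
$$
W_k=V(2^k)+2^{-k},\qquad d_k=\int_{A_{2^k}}|\w|^2dx,\qquad
G_k=\sum_{j\ge k}W_j^2d_j .
$$
Let $R=2^k$ and $F=\min\{(H-t)_+,t\}$. Then $F$ has compact support and
$\nabla F=1_{\Sigma_t}\nabla H$. Multiplying \eqref{lamb} by
$\zeta_R^2\nabla F$ and integrating by parts, we get
$$
\int\zeta_R^2|\nabla F|^2dx=\int\zeta_R^2\nabla F\cdot(\w\times v)\,dx
+2\int\zeta_R\,\w\cdot(\nabla\zeta_R\times\nabla F)\,dx .
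$$
By the Cauchy-Schwarz inequality,
$\int_{\Sigma_t}\zeta_R^2|\nabla H|^2dx\lesssim G_k$. We apply Lemma
\ref{trunc} with $\eta=\zeta_R^2$. Its middle term equals
$\int\beta(H)\Delta\eta\,dx\lesssim tR$, and its last term is
$\lesssim tR^2V(R)$. Thus $D\lesssim t^{-1}G_k+t\,4^kW_k$ for all $t>0$.
Minimizing in $t$,
\begin{equation}\label{key2}
D^2\lesssim4^kW_kG_k .
\end{equation}

The sequence $y_k=1/W_k$ is increasing. Exchanging the order of summation,
$$
\sum_{k>k_0}G_k(y_k^2-y_{k-1}^2)\le\sum_{j>k_0}d_j\le D .
$$
Since $y_k(y_k^2-y_{k-1}^2)\ge\frac23(y_k^3-y_{k-1}^3)$, it follows from
\eqref{key2} that
$$
\sum_{k>k_0}4^{-k}(y_k^3-y_{k_0}^3)
=\frac43\sum_{k>k_0}4^{-k}(y_k^3-y_{k-1}^3)\lesssim D^{-1}.
$$
So $\sum4^{-k}W_k^{-3}<\infty$. In particular $2^{2k/3}W_k\to\infty$, whence
$W_k\le2V(2^k)$ for large $k$. Therefore $\sum4^{-k}V(2^k)^{-3}<\infty$. As
$V$ is non-increasing, this contradicts \eqref{H2}. Hence $D=0$ and
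$v\equiv0$.
\end{proof}

\subsection{Proof of Theorem 1.3}

Let $M$ be the Hardy-Littlewood maximal operator and $M_aF=(M|F|^a)^{1/a}$,
$a\ge1$. The operator $M_a$ is sublinear, commutes with dilations, and is
bounded on $L^r$ for $r>a$. Let $k(x)=c\exp(-\sqrt{1+|x|^2})$ with
$\int k\,dx=1$, and $k_\ell=\ell^{-3}k(\cdot/\ell)$. We use this kernel because
\begin{equation}\label{ker}
|\nabla k_\ell|\le\ell^{-1}k_\ell,\qquad|\Delta k_\ell|\lesssim\ell^{-2}k_\ell .
\end{equation}
We write $\av F_x=\int k_\ell(x-y)F(y)\,dy$.

\begin{lem}\label{poin}
Let $F$ be smooth and bounded, $1\le a<3$ and $a^*=\frac{3a}{3-a}$. Then
$$
\big\langle|F-\av F_x|^{a^*}\big\rangle_x^{1/a^*}\lesssim\ell\,M_a(\nabla F)(x).
$$
\end{lem}

\begin{proof}
Let $F_j$ be the mean of $F$ over the ball $B^j$ with center $x$ and radius
$2^j\ell$, $j\ge0$, and let $\lambda=\ell M_a(\nabla F)(x)$. The
Sobolev-Poincar\'e inequality gives
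$$
\Big(\frac1{|B^j|}\int_{B^j}|F-F_j|^{a^*}dy\Big)^{1/a^*}\lesssim2^j\lambda .
$$
By telescoping, $|F_j-F_0|\lesssim2^j\lambda$, so the same bound holds with
$F_0$ in place of $F_j$. For $j\ge1$ and $y\notin B^{j-1}$ we have
$k_\ell(x-y)\lesssim\ell^{-3}\exp(-2^{j-1})$. Summing over $j$, we get
$\av{|F-F_0|^{a^*}}_x^{1/a^*}\lesssim\lambda$. Replacing $F_0$ by $\av F_x$
costs at most a factor $2$.
\end{proof}

The following estimate is the main step. We set $\Psi(y)=y^{1/2}\min\{1,y\}$.

\begin{pro}\label{main}
Let $v$ be a smooth solution to (NS) with \eqref{decay}, \eqref{dir} and
$D>0$. Put $f=M_{12/7}(\nabla v)$ and $g=M_{6/5}(\nabla H)$. There are
$\ell_0,c_0>0$, depending on $v$, such that for $\ell\ge\ell_0$ and
$0<\mu\le c_0\ell^{-8/3}$
\begin{equation}\label{key3}
D\lesssim\frac\mu\ell\int\min\Big\{1,\frac g\mu\Big\}^2dx
+\ell\mu\int f\,\Psi\Big(\frac g\mu\Big)dx .
\end{equation}
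\end{pro}

\begin{proof}
Let $h=k_\ell*H\ge0$, $w=k_\ell*v$ and $\tau=k_\ell*(Hv)-hw$. Then $\dv w=0$,
$h$ tends to zero at infinity, and by \eqref{head}
\begin{equation}\label{moll}
k_\ell*|\w|^2=-\Delta h+\dv\big(k_\ell*(Hv)\big)
=-\Delta h+w\cdot\nabla h+\dv\tau .
\end{equation}
Choose $\ell_0\ge1$ with $\int_{B_{\ell_0}}|\w|^2dx\ge D/2$. For
$\ell\ge\ell_0$,
\begin{equation}\label{source}
k_\ell*|\w|^2\gtrsim\ell^{-3}D\quad\text{on }B_\ell .
\end{equation}

We first bound $h$ from below. In this paragraph $C$ may depend on $v$. Since
$H\in L^3$ and $v\in L^6$, H\"older's inequality gives
$$
\av{H|v|}_0\le\av H_0^{\frac34}\av{H^3}_0^{\frac1{12}}\av{|v|^6}_0^{\frac16}
\le C\ell^{-\frac34}h(0)^{\frac34}.
$$
Evaluating the first equality of \eqref{moll} at $0$ and using \eqref{ker} and
\eqref{source}, we find
$$
\ell^{-3}\le C\ell^{-2}h(0)+C\ell^{-\frac74}h(0)^{\frac34}.
$$
Hence $h(0)\ge C^{-1}\ell^{-5/3}$. Since $H\ge0$, \eqref{ker} also gives
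$|\nabla h|\le h/\ell$. So there is $c_0>0$, independent of $\ell$, with
\begin{equation}\label{low}
h\ge2c_0\ell^{-\frac53}\quad\text{on }B_\ell .
\end{equation}

Now let $t=\ell\mu\le c_0\ell^{-5/3}$, and test \eqref{moll} with
$\min\{1,(h/t-1)_+\}$. This function is nonnegative, Lipschitz and compactly
supported, and it equals $1$ on $B_\ell$ by \eqref{low}. Its product with
$\nabla h$ is the gradient of a compactly supported function, so the term
containing $w$ vanishes. By \eqref{source},
\begin{equation}\label{level}
D\lesssim\frac1t\int_{\{t<h<2t\}}\big(|\nabla h|^2+|\tau||\nabla h|\big)dx .
\end{equation}

Fix $x$ with $h(x)<2t$. Lemma \ref{poin} with $a=\frac{12}7$ and $a=\frac65$
gives
$$
\av{|v-w(x)|^4}_x^{\frac14}\lesssim\ell f(x),\qquad
\av{|H-h(x)|^2}_x^{\frac12}\lesssim\ell g(x).
$$
The sign of $H$ gives in addition $\av{|H-h(x)|}_x\le2h(x)\le4t$. Since
$\int\nabla k_\ell\,dy=0$, we deduce from \eqref{ker} that
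$$
|\nabla h(x)|\le\ell^{-1}\av{|H-h(x)|}_x\lesssim\mu\min\{1,g(x)/\mu\}.
$$
Moreover $\tau(x)=\av{(v-w(x))(H-h(x))}_x$, so by H\"older's inequality
\begin{align*}
|\tau(x)|&\le\av{|v-w(x)|^4}_x^{\frac14}\,\av{|H-h(x)|}_x^{\frac12}\,
\av{|H-h(x)|^2}_x^{\frac14}\\
&\lesssim\ell f(x)\,t^{\frac12}(\ell g(x))^{\frac12}
=\ell t\,f(x)\,(g(x)/\mu)^{\frac12}.
\end{align*}
Inserting these two bounds in \eqref{level} proves \eqref{key3}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
By \eqref{decay}, $v$ is bounded. Hence so is $\w$, by the interior estimates
for the Stokes system. Each of (a), (b), (c) therefore gives $\w\in L^2$.
Together with \eqref{decay} this yields the Biot-Savart formula
$v=\curl(-\Delta)^{-1}\w$ (cf.\ \cite[Corollary 2.1]{CW}), and so \eqref{dir}
holds. We assume $D>0$ and derive a contradiction.

\smallskip
\noindent{\it Cases} (a) {\it and} (b). For $R\ge1$ set
$$
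U(x)=R^{\frac35}v(Rx),\qquad\Omega=\curl U,\qquad\tilde H(x)=R^{\frac65}H(Rx).
$$
With $\sigma=R^{-8/5}$, a change of variables gives
$$
N(\sigma):=\int\min\{|\Omega|^{\frac95},|\Omega|^2\}\,dx
=\int|\w|^{\frac{15}8}\min\Big\{\Big(\frac\sigma{|\w|}\Big)^{\frac3{40}},
\Big(\frac{|\w|}\sigma\Big)^{\frac18}\Big\}dx .
$$
We claim that
\begin{equation}\label{N}
\liminf_{\sigma\to0}N(\sigma)=0 .
\end{equation}
In case (b), $|\Omega(x)|\le C|x|^{-8/5}$ uniformly in $R$, and
$\Omega(x)\to0$ for $x\ne0$. Thus \eqref{N} follows by dominated convergence.
In case (a) we use
$\log(2+\frac1y)\lesssim(1+|\log\frac\sigma y|)\log(2+\frac1\sigma)$ with
$y=|\w|$, and Tonelli's theorem, to get
$$
\int_0^1\frac{N(\sigma)\,d\sigma}{\sigma\log(2+1/\sigma)}
\lesssim\int\frac{|\w|^{15/8}\,dx}{\log(2+1/|\w|)}<\infty .
$$
This gives \eqref{N}, since $\{\sigma\log(2+1/\sigma)\}^{-1}$ is not
integrable at $0$.

In Proposition \ref{main} take $\ell=R^{4/5}$ and $\mu=R^{-11/5}$. This is
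allowed for large $R$, because $\mu\ell^{8/3}=R^{-1/15}$. Put
$$
\tilde f=M_{12/7}(\nabla U)=R^{\frac85}f(R\,\cdot),\qquad
\tilde g=M_{6/5}(\nabla\tilde H)=\mu^{-1}g(R\,\cdot).
$$
Since $\mu/\ell=\ell\mu R^{-8/5}=R^{-3}$, inequality \eqref{key3} becomes
\begin{equation}\label{scaled}
D\lesssim\int\min\{1,\tilde g\}^2dx+\int\tilde f\,\Psi(\tilde g)\,dx .
\end{equation}

From now on $R\to\infty$ along a sequence for which $N(\sigma)\to0$. Let
$\Omega_1=\Omega1_{\{|\Omega|>1\}}$, $\Omega_2=\Omega-\Omega_1$ and
$U^{(i)}=\curl(-\Delta)^{-1}\Omega_i$. Then $\Omega_1\to0$ in $L^{9/5}$ and
$\Omega_2\to0$ in $L^2$. Hence $U=U^{(1)}+U^{(2)}$ with
$$
\|\nabla U^{(1)}\|_{L^{9/5}}+\|U^{(1)}\|_{L^{9/2}}
+\|\nabla U^{(2)}\|_{L^2}+\|U^{(2)}\|_{L^6}\to0 .
$$
By H\"older's inequality, $\nabla(U\otimes U)$ is a sum of three terms tending
to zero in $L^{9/7}$, $L^{18/13}$ and $L^{3/2}$, respectively. The same is
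true of $\nabla\tilde H$, because
$\tilde H=-\sum\cR_i\cR_k(U_iU_k)-\frac12|U|^2$. As $\frac{12}7<\frac95$ and
$\frac65<\frac97$, the maximal theorem gives $\tilde f\le f_1+f_2$ and
$\tilde g\le g_1+g_2+g_3$ with $f_i,g_i\ge0$ and
$$
\|f_1\|_{L^{9/5}}+\|f_2\|_{L^2}+\|g_1\|_{L^{9/7}}+\|g_2\|_{L^{18/13}}
+\|g_3\|_{L^{3/2}}\to0 .
$$
Let $\Theta(y)=\min\{y^{9/7},y^{3/2}\}$. Then $\Theta(y)\le y^r$ for
$\frac97\le r\le\frac32$, and $\Theta(\tilde g)\lesssim\sum_i\Theta(g_i)$.
Thus $\varepsilon:=\int\Theta(\tilde g)\,dx\to0$. Each of $\min\{1,y\}^2$,
$\Psi(y)^2$ and $\Psi(y)^{9/4}$ is at most $\Theta(y)$. So \eqref{scaled} and
H\"older's inequality give
$$
D\lesssim\varepsilon+\|f_1\|_{L^{9/5}}\,\varepsilon^{\frac49}
+\|f_2\|_{L^2}\,\varepsilon^{\frac12}\to0,
$$
a contradiction.

\smallskip
\noindent{\it Case} (c). Let $q'=\frac q{q-1}$ and
$\frac1r=\frac1m+\frac1q$, that is, $r=\frac{3m}{2m+1}$. Then
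$$
\tfrac{27}{20}<r\le\tfrac{15}{11}<\tfrac{11}8,\qquad
2<q'\le\tfrac{15}7,\qquad\tfrac r{q'}=2-r .
$$
We have $\nabla v\in L^q$ and $\nabla H\in L^r$, hence $f\in L^q$ and
$g\in L^r$. Take $\ell=\mu^{1-r}$ and let $\mu\to0$. Then $\ell\to\infty$ and
$\mu\ell^{8/3}=\mu^{(11-8r)/3}\to0$, so \eqref{key3} applies and gives
$$
D\lesssim\int\mu^r\min\{1,g/\mu\}^2dx
+\|f\|_{L^q}\Big(\int\mu^r\Psi(g/\mu)^{q'}dx\Big)^{1/q'}.
$$
Since $\frac{q'}2<r<2<\frac{3q'}2$, both integrands are bounded by $g^r$ and
tend to zero pointwise. By dominated convergence $D=0$, again a contradiction.
\end{proof}

\subsection{Proof of Theorem 1.4}

We use Lemma \ref{trunc} once more. As no pointwise bound on $v$ is assumed,
we build the cut-off function from the pressure.

\begin{proof}[Proof of Theorem \ref{T4}]
Fix $R>0$ and any $e>\int_{|x|>R}|\nabla v|^2dx$. Put $\sigma=e/R$ and
$$
P=-p=H+\tfrac12|v|^2\ge\tfrac12|v|^2,\qquad F=(2\sigma-P)_+ .
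$$
Then $0\le F\le2\sigma$ and
$|\Delta P|=|\sum_{i,k}\partial_iv_k\,\partial_kv_i|\le|\nabla v|^2$.
Multiplying $\Delta P$ by $\zeta_R^2(1-\zeta_L)F$ with $L>2R$ and integrating
by parts, we obtain
$$
\int\zeta_R^2(1-\zeta_L)|\nabla F|^2dx\le2\sigma e
+4\sigma\int\zeta_R|\nabla\zeta_R||\nabla F|\,dx
+2\sigma\int|\nabla P||\nabla\zeta_L|\,dx .
$$
The last integral is $\lesssim\|\nabla p\|_{L^{3/2}(A_L)}$, which tends to
zero as $L\to\infty$. By Young's inequality and $\sigma e=\sigma^2R$,
\begin{equation}\label{F}
\int\zeta_R^2|\nabla F|^2dx\lesssim\sigma^2R .
\end{equation}
On $G=\{P<2\sigma\}$ we have $|v|\le2\sigma^{1/2}$ and
$|\nabla H|\le|\nabla F|+2\sigma^{1/2}|\nabla v|$. Therefore
\begin{equation}\label{HG}
\int_G\zeta_R^2|\nabla H|^2dx\lesssim\sigma e .
\end{equation}
The function $\zeta_R\min\{P,2\sigma\}=\zeta_R(2\sigma-F)$ tends to zero at
infinity, and by \eqref{F} its Dirichlet integral is $\lesssim\sigma^2R$. The
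Sobolev and Chebyshev inequalities give
\begin{equation}\label{meas}
\big|B_{2R}\cup\{P\ge\sigma\}\big|\lesssim R^3 .
\end{equation}

Now let $\eta=\zeta_R^2\min\{1,F/\sigma\}$. It vanishes on $B_R$ and outside
$G$, and it equals $1$ outside the bounded set in \eqref{meas}. Almost
everywhere $|\nabla\eta|\le\zeta_R1_GZ$, where
$Z=2|\nabla\zeta_R|+\sigma^{-1}\zeta_R|\nabla F|$, and
$\|Z\|_{L^2}^2\lesssim R$ by \eqref{F}. From \eqref{HG}, \eqref{meas} and the
Cauchy-Schwarz inequality we get
$$
\int|\nabla H||\nabla\eta|\,dx\lesssim(\sigma eR)^{\frac12}=e,\qquad
\int|v||\nabla\eta|\,dx\lesssim\sigma^{\frac12}R^2 .
$$
Since $D\le\int_{B_R}|\w|^2dx+2e$, Lemma \ref{trunc} and \eqref{HG} yield
$$
D\lesssim t^{-1}\sigma e+e+t\,\sigma^{\frac12}R^2\qquad\forall t>0 .
$$
Minimizing in $t$ gives $D\lesssim e+R^{1/4}e^{5/4}$. Hence
$e\gtrsim\min\{D,D^{4/5}R^{-1/5}\}$. Letting $e$ decrease to
$\int_{|x|>R}|\nabla v|^2dx$, we obtain \eqref{tail}.
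\end{proof}

\begin{thebibliography}{99}
\bibitem{BCP} A. Benedek, A. P. Calder\'on and R. Panzone, Convolution
operators on Banach space valued functions, Proc. Nat. Acad. Sci. USA 48
(1962), 356--365.
\bibitem{Chae14} D. Chae, Liouville-type theorems for the forced Euler
equations and the Navier-Stokes equations, Comm. Math. Phys. 326 (2014),
37--48.
\bibitem{Chae21} D. Chae, Relative decay conditions on Liouville type theorem
for the steady Navier-Stokes system, J. Math. Fluid Mech. 23 (2021).
\bibitem{CW} D. Chae and J. Wolf, On Liouville type theorems for the steady
Navier-Stokes equations in $\R^3$, J. Differential Equations 261 (2016),
5541--5560.
\bibitem{CNY} Y. Cho, J. Neustupa and M. Yang, New Liouville type theorems for
the stationary Navier-Stokes, MHD, and Hall-MHD equations, Nonlinearity 37
(2024).
\bibitem{CY1} Y. Cho and M. Yang, Logarithmic improvement of a Liouville-type
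theorem for the stationary Navier-Stokes equations, arXiv:2501.04372.
\bibitem{CY2} Y. Cho and M. Yang, Refined Liouville-type theorems for the
stationary Navier-Stokes equations, arXiv:2603.23833.
\bibitem{CET} P. Constantin, W. E and E. S. Titi, Onsager's conjecture on the
energy conservation for solutions of Euler's equation, Comm. Math. Phys. 165
(1994), 207--209.
\bibitem{DL} R. J. DiPerna and P.-L. Lions, Ordinary differential equations,
transport theory and Sobolev spaces, Invent. Math. 98 (1989), 511--547.
\bibitem{FV} R. Fierro and G. Vergara-Hermosilla, Remarks on a Liouville-type
theorem by Chae and Wolf for stationary Navier-Stokes equations,
arXiv:2609.06013.
\bibitem{Galdi} G. P. Galdi, An Introduction to the Mathematical Theory of the
Navier-Stokes Equations: Steady-State Problems, 2nd ed., Springer, 2011.
\bibitem{GW} D. Gilbarg and H. F. Weinberger, Asymptotic properties of steady
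plane solutions of the Navier-Stokes equations with bounded Dirichlet
integral, Ann. Scuola Norm. Sup. Pisa (4) 5 (1978), 381--404.
\bibitem{KTW} H. Kozono, Y. Terasawa and Y. Wakasugi, A remark on
Liouville-type theorems for the stationary Navier-Stokes equations in three
space dimensions, J. Funct. Anal. 272 (2017), 804--818.
\bibitem{Ler} N. Lerner, Wiener algebras methods for Liouville theorems on the
stationary Navier-Stokes system, arXiv:2601.13916.
\bibitem{Ll} D. Llerena, Euler-Reynolds limits and Liouville criteria for
stationary Navier-Stokes solutions in $\R^3$, arXiv:2612.14116.
\bibitem{Ser} G. Seregin, Liouville type theorem for stationary Navier-Stokes
equations, Nonlinearity 29 (2016), 2191--2195.
\bibitem{SW} G. Seregin and W. Wang, Sufficient conditions on Liouville type
theorems for the 3D steady Navier-Stokes equations, Algebra i Analiz 31
(2019); arXiv:1805.02227.
\bibitem{Stein} E. M. Stein, Singular Integrals and Differentiability
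Properties of Functions, Princeton University Press, 1970.
\bibitem{Tsai} T.-P. Tsai, Liouville type theorems for stationary
Navier-Stokes equations, arXiv:2005.09691.
\bibitem{Wu} W. Wu, Beyond the $L^{9/5}$ vorticity criterion in the stationary
Navier-Stokes Liouville problem, arXiv:2608.22471.
\end{thebibliography}
\end{document}
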